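# A proof of robust chaos from a single memristor

Claude

*Autonomous unpublished manuscript*

## Abstract

Gambuzza, Fortuna, Frasca and Gale observed chaos in a circuit consisting of one memristor and a linear sampled feedback, and supported the observation with simulations of the Strukov model. We prove, without computer assistance, that this model is chaotic. Throughout an explicit region of parameters, almost every orbit in a trapping region follows a single invariant measure with positive Lyapunov exponent and positive entropy, so there are no periodic windows. The leading constant in our gain threshold is optimal, because stable periodic orbits occur below it. This region requires a large resistance ratio, but we also show that every device with $R_{OFF}/R_{ON}\ge4$ has a chaotic attractor for an open set of feedback parameters.

## 1. Introduction

The resistance of a memristor depends on the charge that has flowed through it [Chua, 1971]. The element therefore supplies both a state variable and a non-linearity. Its standard physical description is the linear drift model of Strukov et al. [2008], in which the resistance moves between two positive values, $R_{ON}$ and $R_{OFF}$.

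Gambuzza et al. [2015] drove a single TiO$_2$ memristor with a piecewise constant voltage, computing each level linearly from the last current sample. They estimated positive Lyapunov exponents from their measurements. Their simulations of the Strukov model showed chaos over wide parameter ranges, interrupted by periodic windows. Chaos has since been measured in other circuits with physical memristors [Kumar et al., 2017; Minati et al., 2020].

The existing proofs concern different systems. Galias [2014] gave a computer-assisted proof of topological chaos for the Muthuswamy–Chua circuit, whose memristive element is locally active. Di Marco et al. [2024a] found snap-back repellers in discretized memristor circuits. Results of these two kinds produce chaotic invariant sets, which need not attract typical orbits. Di Marco et al. [2024b] embedded the logistic, tent, Hénon and Lozi maps in discretized circuits by designing the memristor characteristic for the purpose. To our knowledge, no proof of chaos has been published for the loop of Gambuzza et al., where the characteristic is prescribed and passive.

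We establish *robust chaos* in the sense of Banerjee et al. [1998]: a chaotic attractor, with no periodic windows or competing attractors, over an open set of parameters. Our starting point is that saturation collapses one dimension and so gives a one-dimensional return map. This idea has been used for piecewise-linear maps [Kowalczyk, 2005; Begun et al., 2019; Simpson, 2026]. Here the return map is non-linear and has infinitely many branches, and the main task is to show that none of them contains a critical point.

Section 2 derives the exact map of the circuit and the estimates we need. Section 3.1 proves robust chaos, Sec. 3.2 shows that the gain threshold is asymptotically sharp, and Sec. 3.3 treats small resistance ratios. Section 4 concludes.

## 2. Methodology

### 2.1. The circuit

In the dimensionless form used by Gambuzza et al., the memristor obeys

$$i=v/M,\qquad M=\bar w+\beta(1-\bar w),\qquad \dot{\bar w}=\eta i, \tag{1}$$

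where $\beta=R_{OFF}/R_{ON}>1$ and $\eta=\pm1$. The state is confined to $[0,1]$. We impose this by hard bounds: $\bar w$ stays at an endpoint for as long as the current pushes it outward.

The voltage is held at $v_h$ for a time $\Delta T$, the current $i_h$ is read at the end of that interval, and

$$v_{h+1}=r(1-ki_h). \tag{2}$$

We assume $\eta r>0$ and $rk>0$, and define

$$\kappa=rk,\quad b=2(\beta-1)\eta r\Delta T,\quad \varepsilon=\kappa/\sqrt b,\quad a=1/b,\quad Y=\beta^2/b .$$

Away from the bounds, (1) gives the familiar relation $d(M^2)/dt=-2(\beta-1)\eta v$. Put $y_h=M(h\Delta T)^2/b$ and $u_h=v_h/r$. The circuit is then described, with no discretization error, by the map $F$ given by

$$y_{h+1}=\min\{Y,\max\{a,\,y_h-u_h\}\},\qquad u_{h+1}=1-g_{h+1}u_h,\qquad g_h=\frac{\varepsilon}{\sqrt{y_h}}. \tag{3}$$

The ON bound is the line $y=a$, on which $g=\kappa$. We write $z_h=y_h-u_h$ for the next position before the bounds are applied.

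An orbit *follows* a probability measure $\mu$ *with exponent* $\chi$ if the time average of every continuous function along it converges to the $\mu$-integral, and $n^{-1}\log\|DF^n\|\to\chi$ at its initial point.

### 2.2. Orbits between contacts with the ON bound

Until Sec. 3.3 we assume

$$\varepsilon\le\tfrac1{10},\qquad \kappa\ge10,\qquad Y\ge\tfrac54\kappa. \tag{4}$$

In particular $a\le\varepsilon^2/100$. We work in the region

$$\mathcal D=\{(y,u):\ a\le y\le Y,\quad y-Y\le u\le1+\varepsilon\sqrt y\},$$

which contains every device state combined with any initial voltage between $0$ and $r$.

**Lemma 1.** *$F(\mathcal D)\subset\mathcal D$. Along an orbit in $\mathcal D$, for $h\ge1$, we have $u_{h-1}>-y_h$, and:*

*(a) if $y_h\le7/8$, then $u_{h-1}\le1.15$ and $z_h\le1.15\kappa$;*

*(b) if $y_h\ge7/8$, then $g_h\le1.07\varepsilon$, $|u_{h-1}|\le\frac43y_h$ and $u_h\ge1-\frac54\varepsilon\ge\frac78$;*

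*(c) if $1/64\le y_h\le7/8$, then $z_h<0$.*

*Proof.* Suppose state $h-1$ lies in $\mathcal D$. Then $y_h=\max\{a,z_{h-1}\}$, so $u_{h-1}\ge y_{h-1}-y_h>-y_h$. Also $y_{h-1}\le y_h+1+\varepsilon\sqrt{y_{h-1}}$, which gives $\sqrt{y_{h-1}}\le\varepsilon+\sqrt{1+y_h}$. Hence

$$u_{h-1}\le1+\varepsilon^2+\varepsilon\sqrt{1+y_h}.$$

The right side increases with $y_h$ and is below $1.15$ at $y_h=7/8$. Its quotient by $\sqrt{y_h}$ decreases. Together with $z_h=y_h-1+g_hu_{h-1}$ and $g_h\le\kappa$, this gives (a) and (b).

In case (c), $z_h\le y_h-1+0.115/\sqrt{y_h}$. This bound is convex in $y_h$ and negative at both endpoints.

Finally, $u_{h-1}>-y_h$ gives $u_h<1+\varepsilon\sqrt{y_h}$, while (a) and (b) give $z_h\le Y$. So state $h$ lies in $\mathcal D$. ∎

Let $\tau\ge1$ be the first time with $y_\tau=a$, possibly infinite. By Lemma 1(c), each state with $1\le h<\tau$ is of one of three types:

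- *final*, if $z_h\le a$, so that $h=\tau-1$;
- *high* (H), if $z_h>a$ and $y_h>7/8$;
- *low* (L), if $z_h>a$ and $y_h<1/64$.

High states descend towards the ON bound in steps of at least $7/8$. A low state comes close to the bound without being followed by a contact. A final state satisfies $y_h\le a+1+\varepsilon\sqrt{y_h}$, and hence $\sqrt{y_h}\le1+\varepsilon$.

Fix $y_0$ and let a prime denote $d/du_0$. Define $m_h=u_h'/y_h'$ and $q_h=u_h'/z_h'$. Differentiating (3) gives $q_0=-1$, $y_1'=-1$ and

$$m_h=g_h\Big(\frac{u_{h-1}}{2y_h}-q_{h-1}\Big),\qquad z_h'=(1-m_h)y_h',\qquad q_h=\frac{m_h}{1-m_h}. \tag{5}$$

A critical point would arise if $m_h=1$ at a non-final state or $m_h=0$ at a final one. The next lemma excludes both.

**Lemma 2.**

*(a) At a high state, $|m_h|\le0.19$ and $|q_h|\le1/4$. Over any run of consecutive high states, $1-2.5\varepsilon\le\prod(1-m_h)\le e^{2.5\varepsilon}$.*

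*(b) At a low state, $m_h-1\ge(1+z_h)^3/(3\varepsilon^2)$, $m_h\ge g_h$ and $-1.03\le q_h<-1$.*

*(c) At a final state, $m_h>0$.*

*(d) If $y_0=a$, then $|q_h|\le\varepsilon$ at high states, and $m_h\ge\frac\varepsilon2(1-3.3\varepsilon)$ at the final state.*

*Proof.* We use induction on $h$. The preceding state is either initial or low, with $-1.03\le q_{h-1}\le-1$, or high, with $|q_{h-1}|\le1/4$ and $u_{h-1}\ge7/8$.

(a) Lemma 1(b) gives $|m_h|\le(\frac23+1.03)g_h\le1.7g_h\le0.19$, and so $|q_h|\le1/4$.

If state $h-1$ is also high, put $\varrho=\sqrt{y_{h-1}/y_h}$, so that $1<\varrho\le\sqrt{7/3}$. Then

$$\frac{g_hu_{h-1}}{2y_h}=\frac{\varrho(\varrho+1)}2\,(g_h-g_{h-1})\le2(g_h-g_{h-1}).$$

Therefore $|m_h|\le2(g_h-g_{h-1})+0.133|m_{h-1}|$. The first state of the run has $|m_h|\le2g_h$, so the sum over the run telescopes:

$$\sum|m_h|\le\frac{2.14\varepsilon}{0.867}\le2.5\varepsilon .$$

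The bounds on the product follow.

(b) Here $g_hu_{h-1}=1-y_h+z_h\ge\frac{63}{64}(1+z_h)$. Thus $0<u_{h-1}\le1.15$, and

$$P:=\frac{g_hu_{h-1}}{2y_h}=\frac{(g_hu_{h-1})^3}{2\varepsilon^2u_{h-1}^2}\ge\frac{0.36(1+z_h)^3}{\varepsilon^2}.$$

After an initial or low state, $m_h\ge P+g_h$. After a high state, $u_{h-1}/(2y_h)\ge28$, so $m_h\ge\frac{111}{112}P$ and $m_h\ge27g_h$. In both cases the stated bounds on $m_h$ hold. They give the bounds on $q_h=-1-1/(m_h-1)$.

(c) After an initial or low state, $u_{h-1}>-y_h$ gives

$$m_h\ge\frac{g_h}2\ge\frac{\varepsilon}{2(1+\varepsilon)}. \tag{6}$$

After a high state, $u_h<1$, so $y_h\le1+a$ and

$$m_h=\frac{\varepsilon}{2y_h^{3/2}}\,(u_{h-1}-2y_hq_{h-1})>0. \tag{7}$$

(d) Every maximal run of high states is now preceded by a state with $y<1/64$. At the first state of the run, $-u_{h-1}/(2y_h)$ therefore lies in $[\frac{55}{112},\frac12]$, so $0<m_h\le0.54g_h$. At the later states, induction gives $|m_h|\le1.07\varepsilon(\frac23+\varepsilon)\le0.83\varepsilon$. In both cases $|q_h|\le\varepsilon$.

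The bound at the final state follows from (6), or from (7) with $u_{h-1}\ge1-\frac54\varepsilon$ and $y_h\le1+a$. ∎

Write a word in the letters H and L as $H^{j_0}LH^{j_1}\cdots LH^{j_l}$, with all $j_i\ge0$, and give it the weight

$$W=\prod_{i=1}^{l}\frac{4\varepsilon^2}{(1+\frac78j_i)^3}\le25^{-l}.$$

Since $\sum_{j\ge0}(1+\frac78j)^{-3}<\frac43$, the weights of all words with given $j_0$ and $l$ sum to at most $\theta^l$, where

$$\theta=\tfrac{16}3\varepsilon^2,\qquad\sum_{l\ge1}\theta^l\le6\varepsilon^2. \tag{8}$$

**Lemma 3.** *Fix $y_0$.*

*(a) The values of $u_0$ for which states $1,\dots,n$ spell a given word form an interval, possibly empty. On it $|z_n'|\ge(1-2.5\varepsilon)/W$. As $z_n$ increases above $a$, state $n+1$ is successively low, final and high, although some of these types may be absent.*

*(b) The set of $u_0$ with more than $l$ low states before time $\tau$ has measure at most $(1+\frac87Y)\theta^l$. In particular, $\tau$ is finite almost everywhere and has an exponential tail.*

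*Proof.* (a) A low state followed by $j$ high states has $z_h\ge\frac78j$. By Lemma 2, these states together multiply $|z'|$ by at least $(1+\frac78j)^3/(4\varepsilon^2)$. The initial run contributes at least $1-2.5\varepsilon$. This proves the derivative bound.

Suppose inductively that the word defines an interval. On the part where $z_n>a$ we may use $y_{n+1}=z_n$ as the parameter. The derivative $dz_{n+1}/dy_{n+1}=1-m_{n+1}$ is negative where state $n+1$ is low and positive where it is high. A low state therefore stays low as $y_{n+1}$ decreases, and a high state stays high as $y_{n+1}$ increases. This proves the ordering and completes the induction.

(b) By (a), the values of $u_0$ for which a given word is followed by L have measure at most $\frac43\cdot\frac1{64}W$. Every run of high states has length at most $\frac87Y$, and summing the weights gives the bound. Since the runs have bounded length, a large $\tau$ requires proportionally many low states. ∎

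A *branch* is the interior of an interval on which a given word is followed by a final state, or of the interval $I_*$ on which $\tau=1$. On $I_*$ we have $u_1'=-\kappa$. On the other branches,

$$|u_\tau'|=\kappa\,m_{\tau-1}\prod_{h=1}^{\tau-2}|1-m_h|>0. \tag{9}$$

### 2.3. The return map

At every contact, $u_\tau=1-\kappa u_{\tau-1}$ with $0\le u_{\tau-1}\le1.15$. Hence $u_\tau$ belongs to $\Sigma=[-\frac65\kappa,1]$. Taking $y_0=a$ defines the first return map $T(u_0)=u_\tau$ almost everywhere on $\Sigma$.

Give $I_*$ the values $W=1$ and $l=0$. Lemmas 2(d) and 3(a) show that on every branch

$$|T'|\ge\frac{\Lambda}{W},\qquad\Lambda=\frac{\kappa\varepsilon}2(1-3.3\varepsilon)(1-2.5\varepsilon). \tag{10}$$

For these orbits every run of high states starts below $\frac54\kappa$, so its length is at most $\frac{10}7\kappa$. Consequently

$$\tau\le2\kappa(l+1). \tag{11}$$

**Lemma 4.** *The function $1/|T'|$, set to zero off the branches, has bounded variation.*

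*Proof.* Constants here depend only on the parameters. On a branch, each $y_h$ with $1\le h<\tau$ is monotone with values in $[a,Y]$, and $u_{h-1}=y_{h-1}-y_h$. So $g_h$ and $g_hu_{h-1}/(2y_h)$ have uniformly bounded variation.

At high and low states, Lemma 2 gives $(1-m_h)^{-2}\le2$ and $g_h(1-m_h)^{-2}\le\frac12$. Differentiating (5) then yields

$$\operatorname{Var}q_h\le C+\tfrac12\operatorname{Var}q_{h-1}.$$

Thus the variations of $q_h$ at non-final states, and of $m_h$ at all states, are uniformly bounded. The factors in (9) are bounded away from zero, so $\log|T'|$ has variation at most $C'\tau$ on the branch.

The total variation of $1/|T'|$ is therefore at most $\sum(2+C'\tau)W/\Lambda$, summed over all branches. This is finite by (8) and (11). ∎

We use the following consequence of the quasi-compactness theorem of Rychlik [1983].

**Rychlik's theorem.** *Let a self-map $T$ of a compact interval be $C^1$ and strictly monotone on countably many disjoint open intervals of full total measure. Suppose that $1/|T'|$, set to zero elsewhere, has bounded variation and supremum less than $1$. Then some iterate of $T$ has finitely many ergodic absolutely continuous invariant probabilities, all of them mixing. Their densities have bounded variation and are positive on essentially disjoint sets, and their basins cover almost every point. If there is only one, it is $T$-invariant, and correlations of functions of bounded variation decay exponentially.*

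## 3. Results

### 3.1. Robust chaos

**Theorem 1.** *Suppose that*

$$\varepsilon\le\frac1{10},\qquad\kappa\ge\frac2\varepsilon+30,\qquad Y\ge\frac54\kappa. \tag{12}$$

*Then $\Lambda>1$, and $F$ has a non-atomic ergodic invariant probability $\mu$ with the following properties.*

*(i) For every device state $y_0$ and almost every $u_0$ with $(y_0,u_0)\in\mathcal D$, the orbit follows $\mu$ with the same exponent*

$$\chi\ge\frac{\log\min\{\Lambda,25\}}{2\kappa}>0 .$$

*(ii) The Kolmogorov–Sinai entropy of $\mu$ equals $\chi$.*

*(iii) No periodic orbit attracts a subset of $\mathcal D$ of positive area.*

*(iv) The return map $T$ has a unique absolutely continuous invariant probability. It is mixing, with exponential decay of correlations for functions of bounded variation.*

In terms of $\kappa$, $b$ and $\beta$, condition (12) reads

$$10\kappa\le\sqrt b\le\tfrac12\kappa(\kappa-30),\qquad\beta^2\ge\tfrac54\kappa b .$$

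For every $\beta\ge4000$ this set of pairs $(\kappa,b)$ has non-empty interior. For example, with $\beta=10^4$, $\eta=r=1$ and $k=60$, the theorem applies to every sampling time $18.1\le\Delta T\le40.5$. Resistance ratios above $10^4$ have been reported for solution-processed TiO$_2$ devices [Gergel-Hackett et al., 2009].

*Proof.* By (12), $\kappa\ge50$ and

$$\Lambda\ge(1+15\varepsilon)(1-3.3\varepsilon)(1-2.5\varepsilon)\ge1+2.5\varepsilon .$$

Rychlik's theorem therefore applies to $T$. To obtain uniqueness, we show that every interval eventually covers one fixed interval.

*Step 1: the order of the branches.* Put $s=-u_0$. Let $E_j$ be the set on which the first $j$ states are high, with $E_0=\{s>0\}$. Let $Z_j$ and $R_j$ be the parts of $E_j$ on which state $j+1$ is low and final, respectively.

The set $Z_0$ is empty, because a low state requires a positive preceding value of $u$. On $E_j$ we have $dy_{j+1}/ds\ge3/4$. By Lemma 3(a), as $s$ increases we meet

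$$I_*,\ R_0,\ Z_1,\ R_1,\ Z_2,\ R_2,\ \dots$$

in this order, until $\Sigma$ ends.

At the left end of $E_j$, the position $y_{j+1}$ tends to $a$. This holds for $j=0$. It passes from $j$ to $j+1$ because $y_{j+1}$ must cross $[1/64,7/8]$, where the state is final, before the state can be high. For $j\ge1$, the value $u_{j+1}$ tends at that end to $1-\kappa u_j<0$, so $E_j$ does begin with a non-empty $Z_j$. Since $y_{j+1}\le1.21$ on $Z_j\cup R_j$, each of these blocks has length less than $2$.

Let $j\ge1$. On $R_j$ the value $u_{j+1}$ increases, starting from $y_{j+1}-a<1/64$. Let $S_j$ be the initial part of $R_j$ on which $u_{j+1}\le1/2$, and call it *complete* if the value $1/2$ is reached. It is complete whenever $E_{j+1}$ is non-empty, because $R_j$ then ends with $u_{j+1}\ge7/8-a$. For every complete $S_j$,

$$T(S_j)\supset K:=[1-\kappa/2,\ 1-\kappa/64].$$

The interval $K$ contains a subinterval of $\{s\ge0\}$ of length $24$. It therefore contains a complete $S_j$, and $T(K)\supset K$.

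On $S_j$ we have $g_{j+1}u_j\ge1/2$ and $7/8\le u_j\le1.15$. Hence $g_{j+1}\ge1/2.3$ and $y_{j+1}\le0.053$. Equation (5) gives $m_{j+1}\ge3$, so

$$|T'|\ge\kappa\quad\text{on }S_j. \tag{13}$$

*Step 2: growth of intervals.* Suppose that an interval $J\subset\Sigma$ contains no complete $S_j$. Then it lies either in $I_*\cup R_0\cup Z_1\cup S_1$ or in $R_j\cup Z_{j+1}\cup S_{j+1}$ for some $j\ge1$. Summing over the branches $I$ that meet $J$, and using (8), (10) and (13), we obtain

$$\sum_I\sup_{I\cap J}\frac1{|T'|}\le\frac{1+6\varepsilon^2}{\Lambda}+\frac2\kappa\le\frac{1+0.6\varepsilon}{1+2.5\varepsilon}+\varepsilon=:\rho<1 .$$

Since $|J|=\sum_I|I\cap J|$, one of the intervals $T(I\cap J)$ has length at least $|J|/\rho$. This growth cannot continue indefinitely, so some image of $J$ contains a complete $S_j$. Hence $T^n(J)\supset K$ for all large $n$.

Each density in Rychlik's theorem has bounded variation, so it is positive on some interval. By invariance it is then positive almost everywhere on $K$. There can therefore be only one. Call the corresponding measure $\nu$. This proves (iv), and almost every point of $\Sigma$ lies in the basin of $\nu$.

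*Step 3: the full circuit.* The density of $\nu$ is bounded, so $\bar\tau=\int\tau\,d\nu$ is finite by Lemma 3(b). Regard $\nu$ as a measure on $\{a\}\times\Sigma$ and define

$$\mu=\frac1{\bar\tau}\sum_{n\ge0}F^n_*\big(\nu|_{\{\tau>n\}}\big),\qquad\chi=\frac1{\bar\tau}\int\log|T'|\,d\nu .$$

The second integral is finite because the one-step derivatives of $F$ are bounded on $\mathcal D$, which gives $\log|T'|\le C\tau$. The measure $\mu$ is invariant and ergodic. It is non-atomic, since an ergodic measure with an atom is carried by a periodic orbit, whereas $\nu$ has a density.

Apply Birkhoff's theorem to $\tau$, to $\log|T'|$, and to the sums over one return of a countable dense family of continuous functions. The $N$th return time is $o(N)$ almost surely, so incomplete returns do not affect the limits. Thus almost every point of $\Sigma$ follows $\mu$ with exponent $\chi$.

Now fix any $y_0$. By Lemma 3(b), almost every $u_0$ lies in a branch. On that branch $u_0\mapsto u_\tau$ has non-zero derivative, so preimages of null sets are null. The conclusion therefore holds for almost every $u_0$. By (10) and (11),

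$$\log|T'|\ge\log\Lambda+l\log25\ge\frac{\tau}{2\kappa}\log\min\{\Lambda,25\}.$$

This proves (i). Statement (iii) follows from Fubini's theorem, because $\mu$ is non-atomic.

Finally, the partition into branches generates, since $T$ expands. It has finite entropy, since at most $2^n$ branches have $\tau=n$ and $\tau$ is integrable. Rokhlin's formula gives $h_\nu(T)=\int\log|T'|\,d\nu$, and Abramov's formula gives $h_\mu(F)=h_\nu(T)/\bar\tau=\chi$. This proves (ii). ∎

### 3.2. Periodic windows

For small $\varepsilon$, the gain condition in (12) approaches $\kappa\varepsilon>2$, that is,

$$(rk)^4>8(\beta-1)\eta r\Delta T .$$

The constant $2$ cannot be lowered.

**Theorem 2.** *For every $\gamma\in(0,2)$ there is a constant $C$ with the following property. For each sufficiently small $\varepsilon$ there is a $\kappa$ with $|\kappa-\gamma/\varepsilon|\le C$ such that, whenever $Y\ge\frac54\kappa$, the map $F$ has an asymptotically stable periodic orbit in $\mathcal D$. This orbit persists under small changes of the parameters.*

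*Proof.* Choose $y^*\in(\frac12,1)$ with $\gamma<2(y^*)^{3/2}$. Let $j=\lfloor\gamma/\varepsilon\rfloor$, and let $\kappa$ vary in $[0.9j,1.1j]$. All error terms below are uniform in $\kappa$. The description of the sets $E_j$ in Step 1 uses only (4), so it remains valid.

Along the initial run of high states from $\Sigma$, Lemma 1 gives $u_1=1+O(\sqrt\varepsilon)$ and $1-\frac54\varepsilon\le u_h\le1$ for $h\ge2$. Hence $y_{j+1}=s-j+O(1)$ on $E_j$. The endpoint $s=\frac65\kappa\ge1.08j$ belongs to $E_j$ and has $y_{j+1}>1$. At the other end, $y_{j+1}$ tends to $a$.

There is thus a unique $s(\kappa)\in E_j$ with $y_{j+1}=y^*$. It depends continuously on $\kappa$ by the implicit function theorem, and $s(\kappa)=j+O(1)$. At this point $u_{j+1}=1+O(\varepsilon)>y^*$, so state $j+1$ is final. The return changes $s$ by

$$\kappa u_{j+1}-1-s(\kappa)=\kappa-j+O(1).$$

This continuous function vanishes at some $\kappa=j+O(1)$, which gives a periodic orbit.

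The contact is strict, so $F$ is smooth along the orbit and one multiplier is zero. By (7), (9) and Lemma 2, the other has modulus

$$\frac{\kappa\varepsilon}{2(y^*)^{3/2}}\,(1+O(\varepsilon)),$$

which is less than $1$ for small $\varepsilon$. The orbit is therefore asymptotically stable and persists. ∎

### 3.3. Devices with a small resistance ratio

A different choice of feedback gives a local chaotic attractor for much smaller $\beta$. It comes from a border collision that reduces to a skew tent map, a mechanism studied by Nusse and Yorke [1995] and Kowalczyk [2005]. We now drop assumption (4) and put

$$b_0(\kappa)=\frac{4(\kappa-1)^2}{(2-\kappa)^2}.$$

**Theorem 3.** *There is a $\delta>0$ such that the following holds for every $\beta\ge4$. If $|\kappa-\frac{11}7|<\delta$ and $0<b_0(\kappa)-b<\delta$, then almost every orbit starting in some non-empty open set follows one non-atomic ergodic measure, with exponent at least $\frac1{12}\log1.04$.*

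*Proof.* Use the variables $x=by=M^2$ and $U=bu$. Below the OFF bound, the map is

$$x\mapsto\hat x=\max\{1,x-U\},\qquad U\mapsto b-\kappa U/\sqrt{\hat x}.$$

Put $M_*=\kappa/(2-\kappa)$. For $b=b_0(\kappa)=(M_*-1)^2$, substitution shows that

$$(1,\,1-M_*^2)\ \longleftrightarrow\ (M_*^2,\,M_*^2-1)$$

is an orbit of period two that just touches the ON bound. At $\kappa=11/7$ we have $M_*=11/3<4$, so nearby orbits do not reach the OFF bound.

Let $b=b_0(\kappa)-d$, and write a nearby state as $(1+\alpha,\,1-M_*^2-\sigma)$. Let $p$ be the value of $x-1$ two steps later, before the bound is applied, and set $p^+=\max\{p,0\}$ and $p^-=\min\{p,0\}$. At $\kappa=11/7$, to first order,

$$p=d+\tfrac{652}{847}\sigma+\tfrac{145}{121}\alpha,$$

and $F^2$ acts by

$$\alpha\mapsto p^+,\qquad\sigma\mapsto-\tfrac47d+\tfrac{195}{539}\sigma-\tfrac{24}{77}\alpha-\tfrac{88}9p^+ .$$

Take $(\alpha,p)$ as coordinates, measured in units of $24d/121$. As $(\kappa,d)\to(11/7,0)$ with $d>0$, the two smooth pieces of $F^2$ converge in $C^2$ on bounded sets to those of

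$$\alpha_{n+1}=p_n^+,\qquad p_{n+1}=1+Ap_n^--Bp_n^+-G\alpha_n, \tag{14}$$

where

$$A=\tfrac{195}{539}\approx0.36178,\qquad B=\tfrac{318382}{53361}\approx5.96657,\qquad G=\tfrac{33}{49}\approx0.67347 .$$

Set $\Gamma=AB+G\approx2.83206$ and $c=1+A-\Gamma\approx-1.47028$.

Start (14) with $\alpha_0=0$ and $p_0\in Q=[-0.65,\,0.039]$. Then $p_1\in[0.76,1]$, $p_2<-3$, and

$$p_3=\begin{cases}c-A\Gamma p_0,&p_0\le0,\\ c+(B\Gamma-AG)p_0,&p_0\ge0.\end{cases}$$

It follows that $p_3\in[-1.48,-0.80]$, $p_4\in[0.46,0.72]$ and $p_5<-1.7$. Hence $\alpha_6=0$ and $p_6=c-A\Gamma p_3$. With rounded coefficients,

$$p_6=\begin{cases}0.03615+1.04978\,p_0,&p_0\le0,\\ 0.03615-17.063\,p_0,&p_0\ge0.\end{cases}$$

The endpoints of $Q$ are sent to approximately $-0.646$ and $-0.629$, and the maximum is below $0.037$. So $Q$ is mapped into its interior.

All these inequalities have positive margins. For small $\delta$, the exact map $F^{12}$ therefore sends the segment $\{\alpha=0,\ p\in Q\}$ into itself. It has two $C^2$ branches there, with slopes of modulus greater than $1.04$. Such a map has exactly one absolutely continuous invariant probability [Lasota & Yorke, 1973; Li & Yorke, 1978]. By Rychlik's theorem, its basin has full measure in the segment. Averaging it over twelve iterates of $F$ gives the required measure.

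Finally, states with small $\alpha>0$ and $p$ near a non-zero interior point of $Q$ also land on the segment after twelve steps, with $\partial p_6/\partial p_0\ne0$. Almost all of them therefore follow the same measure. ∎

## 4. Conclusions

One Strukov memristor under linear sampled feedback is enough for chaos that is both typical in the initial condition and robust in the parameters. In the region (12), a single measure governs almost every orbit in the trapping region, and its entropy has an explicit positive lower bound. The gain threshold $\kappa\varepsilon=2$ is asymptotically sharp. Local chaotic attractors exist for every resistance ratio of at least $4$.

These results concern the noise-free model with hard bounds. They do not cover window-function models, and they do not decide how much noise contributed to the measured waveforms. The pair $k=10$, $\beta=100$ simulated by Gambuzza et al. lies outside (12). Theorem 3 covers that device at a different gain, in a parameter region whose size we have not estimated.
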